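\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dopt}{D_{\mathrm{opt}}}
\newcommand{\Drsb}{D_{\mathrm{1RSB}}}
\newcommand{\prsb}{\psi_{\mathrm{1RSB}}}

\begin{document}

\title{Optimal sparse codes below the one step RSB distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider lossy compression of an unbiased binary source by linear codes with a sparse generator matrix, and optimize over all matrices of given rate and mean connectivity $C$. We prove that for large $C$ the optimum lies strictly below the one step replica symmetry breaking (RSB) distortion, which describes the random regular code. For odd $C$ the gain comes from short cycles of odd length. We find its sharp asymptotics, by a converse valid for every matrix and a matching construction. At rates above $0.297$ the construction uses finite geometries. For even $C$ a mixture of two connectivities reduces the gap to Shannon's bound by an explicit and optimal constant factor.
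\end{abstract}

Information theory and the physics of disordered systems share the practice of studying a random ensemble in place of a particular system. In Shannon's theory this costs nothing, because a converse theorem shows that no code is asymptotically better than a random one~\cite{shannon}. Since Sourlas identified sparse codes with spin glasses~\cite{sourlas}, the replica and cavity methods have supplied predictions for random codes of finite connectivity. Whether these predictions also limit every code of the same connectivity is a separate question.

For lossy compression, Murayama and Okada~\cite{mo} studied random generator matrices with $K$ ones per row and $C$ per column. They recovered the rate distortion function from a one step RSB (1RSB) ansatz, and found numerically that sparse matrices fall short of it. Zero temperature 1RSB solutions are available for regular~\cite{flrz} and Poisson~\cite{cm} connectivities. On the rigorous side, second moment estimates bound the distortion of ensembles from above~\cite{mw}, and counting arguments bound it from below~\cite{dwr,ku}. The bound of Kudekar and Urbanke~\cite{ku} applies to individual codes. At distortion $D$ it gives a gap to Shannon's limit of order $[D/(1-D)]^C$, exponentially smaller than the 1RSB gap. Recently the M\'ezard--Parisi variational formula has been proved for random diluted spin glasses of even arity~\cite{openai,panchenko}. None of these results identifies the best sparse code.

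Here we optimize over all generator matrices of given rate and density. For large $C$ we show that the random regular code is not optimal, and we determine asymptotically by how much it can be beaten. When $C$ is odd, the improvement requires short cycles, which are usually avoided in code design.

We begin with the rate distortion problem, the model and the results. We then develop a convergent expansion valid for individual matrices, evaluate it on trees and cycles, and deduce the converse. The construction comes last.

Let the source sequence $\bJ$ be uniform on $\{0,1\}^M$. A code of \textit{rate} $R=N/M$ describes it by a codeword $\bxi\in\{0,1\}^N$, and its \textit{distortion} is the expected fraction of wrongly reproduced bits. By Shannon's theorem, the infimum of the distortion over all codes is the root $D_0\in(0,1/2)$ of $R=1-h_2(D_0)$, where $h_2$ is the binary entropy.

In our model the reproduction is $A\bxi$ modulo $2$, for an $M\times N$ Boolean matrix $A$. With optimal encoding the distortion is
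\begin{equation}
D(A)=\frac1M\,\EE\min_{\bxi}|\bJ+A\bxi| ,
\end{equation}
where $|\cdot|$ is the Hamming weight. In Ising language, columns are spins, rows are couplings with random signs, and $M(2D(A)-1)$ is the mean ground state energy. Fix integers $K<C$ and put $R=K/C$. We call $A$ \textit{admissible} if $N=RM$ and $A$ has at most $KM=CN$ ones, placed arbitrarily. Our object is
\begin{equation}
\Dopt=\inf\{D(A): A\mbox{ admissible, of any size}\}.
\end{equation}
A matrix is \textit{regular} if all rows have weight $K$ and all columns weight $C$. The ensemble of~\cite{mo} is uniform on regular matrices.

The \textit{overlap} of two columns is the number of rows they share, and columns are \textit{adjacent} if it is positive. Connectedness and distance of columns refer to this adjacency. A \textit{cycle} of length $g\ge2$ is a cyclic alternating sequence of $g$ distinct columns and $g$ distinct rows, each incident to the next; it has length $2g$ in the Tanner graph. Let $n_g$ be the number of such cycles. For $g\ge3$, let $\nu_g$ be the supremum of $n_g/N$ over admissible matrices with row weights at most $K$, column weights at most $C$, and no shorter cycle. Disjoint cycles give a lower bound, and counting paths from a column gives an upper bound:
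\begin{equation}
1/g\le\nu_g\le(KC)^{g-1}/(2g). \label{nu}
\end{equation}

Throughout, $C\to\infty$ with $R$ in a fixed compact subset of $(0,1)$. We write $O^*(x)$ for a quantity of modulus at most $xC^{O(1)}$, and $c$ for positive constants. Constants may depend on the compact set and on the auxiliary parameters $r,\gamma$ introduced below, but never on the matrix. Limits of infinite block length are taken first, at fixed $K$ and $C$. For $p\in I=[D_0-C^{-2},D_0+C^{-2}]$ put
\begin{equation}
\fl t=1-2p,\quad \lambda=\frac{p}{1-p},\quad \beta=\ln\frac1\lambda,\quad B=2\sqrt{p(1-p)},\quad \eps=B^C .
\end{equation}
Each of these varies over $I$ only by a factor $1+o(1)$. Let $U_n$ be a sum of $n$ independent signs, each negative with probability $p$. The tie and error probabilities of a majority vote are
\begin{equation}
\tau_n=\PP[U_n=0],\qquad P_n=\PP[U_n<0]+\tau_n/2 .
\end{equation}
We shall often use Chernoff's bound $\PP[U_n\le x]\le B^n\lambda^{-x/2}$.

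We write the factorized 1RSB solution~\cite{flrz,mp} as follows. For a number $f$ put $u=(1-f)^{K-1}$, and for a sequence $F_j$ put
\[
\langle F\rangle_n=\sum_{j=0}^n{n\choose j}u^j[(1+t)(1-u)]^{n-j}F_j .
\]
The cavity equation and its potential are
\begin{eqnarray}
f=\frac{\langle\tau\rangle_{C-1}}{2\langle1-P\rangle_{C-1}}, \label{cavity}\\
\prsb=\frac{C(K-1)}{K}\ln\left[1+t-t(1-f)^K\right]-\ln\langle1-P\rangle_C . \label{bethe}
\end{eqnarray}
Since $\tau_j\le B^j$, the right side of (\ref{cavity}) and its derivative in $f$ are $O^*(\eps)$ on $[0,C^{-3}]$. We take the unique fixed point in this interval. For a function $\psi$ on $I$ define
\begin{equation}
\fl \mathcal{D}[\psi]=\max_{p\in I}\frac{(1-R)\ln2+\ln(1-p)+R\psi}{\beta}
=D_0+\max_{p\in I}\frac{R\psi-\mathrm{KL}(D_0\|p)}{\beta}, \label{func}
\end{equation}
where KL is the binary relative entropy. The 1RSB distortion is $\Drsb=\mathcal{D}[\prsb]$, with $\beta$ playing the role of the Parisi parameter. The gap $\Drsb-D_0$ turns out to be $(1+o(1))RP_C/\beta$, which is of order $\eps/\sqrt C$.

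Our results are the following, with all parameters evaluated at $p=D_0$. The main one is (II), for which (I) provides the benchmark.

\medskip\noindent
(I) \textit{Fix $L\ge3$ and let $C$ be large. A random regular matrix satisfies $|D(A)-\Drsb|\le\eps^L$ with probability tending to one as $N\to\infty$. If $C$ is odd, every admissible matrix without cycles of length at most $L$ has $D(A)\ge\Drsb-\eps^L$.}

\medskip\noindent
(II) \textit{Let $C$ be odd, and let $\ell\ge3$ be an odd integer such that $B^\ell<\sqrt\lambda<B^{\ell-2}$ on the compact set of rates. Then}
\begin{equation}
\Drsb-\Dopt=(1+o(1))\,\frac{R\nu_\ell}{\beta}\left(\sqrt\lambda-B^\ell\right)\left(\frac{\eps}{p\sqrt{8\pi C}}\right)^{\ell}, \label{main}
\end{equation}
\textit{and regular matrices attain this gain up to a factor $1+o(1)$. If $D_0<(3-\sqrt5)/4$, in particular if $R\ge0.297$, then $\ell=3$ and $\nu_3=(1+o(1))K^2C^2/6$.}

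\medskip\noindent
(III) \textit{If $C$ is even, then $\Dopt-D_0=(1+o(1))\frac12(1+B^2)(\Drsb-D_0)$.}

\medskip\noindent
Since $B=1/\cosh(\beta/2)$, the ratio $\ln\sqrt\lambda/\ln B$ increases from $1$ to $\infty$ with $p$. It equals $3$ when $8\lambda=(1+\lambda)^3$, that is, at $p=(3-\sqrt5)/4$. Thus (II) covers all rates except a sequence of boundary values tending to zero. We shall see that $\Dopt<\Drsb$ holds for large $C$ at those rates too.

The calculation is based on the partition function
\begin{equation}
Z(A)=2^{-N}(1-p)^M\sum_{\bJ}\max_{\bxi}\lambda^{|\bJ+A\bxi|}, \label{Z}
\end{equation}
defined for any matrix. It is the probability of correct maximum likelihood decoding on a binary symmetric channel. Up to normalization it is the coset weight generating function, which was recently used in~\cite{sy} to bound rates of LDPC codes. It factorizes over connected components. Jensen's inequality gives $\lambda^{MD(A)}\le2^{N-M}(1-p)^{-M}Z(A)$, so for admissible $A$
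\begin{equation}
D(A)\ge\mathcal{D}\left[-N^{-1}\ln Z(A)\right]. \label{jensen}
\end{equation}
To pass from potentials to distortions we use the fact that $\mathcal{D}[\psi+\phi]-\mathcal{D}[\psi]$ lies between the minimum and the maximum of $R\phi/\beta$ on $I$.

Given $\bJ$, call a linear form $\chi(\bxi)$ \textit{undecided} if it is not constant on the maximizers in (\ref{Z}). Append $\chi$ as a new row and sum over the new source bit. Every other $\bxi$ has at most $\lambda$ times the maximal weight. Hence the term of $\bJ$ is multiplied by $1+t$ if $\chi$ is undecided, and by $1$ otherwise. Appending two rows gives at least the factor of either one, and if $\chi_1+\chi_2$ is undecided, then so is $\chi_1$ or $\chi_2$. Therefore \textit{splitting a row, by distributing its ones over two rows, cannot decrease $Z$.} A single column of weight $n$ has $Z=1-P_n$, of which $\tau_n/2$ is undecided. So
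\begin{equation}
P_n-P_{n+1}=t\tau_n/2,\qquad Z(A)\le\prod_i(1-P_{d_i}), \label{single}
\end{equation}
where the $d_i$ are the column weights. Here $\tau_n=0$ for odd $n$, and $\tau_{n+2}=B^2\tau_n(n+1)/(n+2)$.

To expand $Z$, let $\bz\in\{0,1\}^M$ have independent entries of mean $p$, and put $s_\mu=(-1)^{z_\mu}$. We break ties lexicographically, as in~\cite{hkl}, by giving row $\mu$ the weight $1+2^{-\mu}$. For a set $S$ of columns let $\partial S$ be the support of their sum. Adding this sum to $\bz$ changes its weight by
\[
\Delta_S=\sum_{\mu\in\partial S}(1+2^{-\mu})s_\mu .
\]
Call $S$ \textit{unstable} if $\Delta_S<0$. Every coset of the code has exactly one word with no unstable set, and that word has least Hamming weight. Hence $Z(A)=2^{\mathrm{rank}A-N}\PP[\mbox{no set is unstable}]$. Fix an integer $r\ge3$. Call $\bz$ \textit{stable} if no set of at most $r$ columns is unstable, and let $Z_r(A)\ge Z(A)$ be the probability of this event.

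Choose an integer $w_0=O(\ln C)$ with $B^{-2w_0}\ge C^3$ on $I$. A matrix is \textit{tame} if its column weights are within $3$ of $C$, its row weights are at most $5K$, and its overlaps are at most $w_0$. For a set $T$ of columns put
\[
W(T)=\sum_{V\subseteq T}(-1)^{|T\setminus V|}\ln Z(A_V),
\]
where $A_V$ is the submatrix on the columns $V$. This vanishes unless $T$ is connected. We claim that \textit{every tame matrix with $N$ columns satisfies}
\begin{equation}
\fl \ln Z_r(A)=\sum_{|T|\le r}W(T)+N\,O^*(\eps^{r+1}),\qquad W(T)=O^*(\eps^{|T|})\quad(|T|\le r). \label{expansion}
\end{equation}

Call column $i$ \textit{soft} if the sum of $s_\mu$ over its rows is at most $2rw_0+1$. If $S$ is a minimal unstable set of size at most $r$, then $\Delta_S<\Delta_{S\setminus i}$ for $i\in S$. Since $i$ shares at most $rw_0$ rows with $S\setminus i$, it is soft. Any $j\le r+1$ given columns are all soft with probability $O^*(\eps^j)$. Indeed, each has $C-O(\ln C)$ rows not shared with the others, and Chernoff's bound applies to these independently.

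Let $G_V$ be the indicator that $V$ contains no unstable set of size at most $r$, and write $Z_r(V)=\EE G_V$. Define $\varphi_T$ by $G_V=\sum_{T\subseteq V}\varphi_T$. Then $|\varphi_T|\le2^{|T|}$, and $\varphi_T$ factorizes over the components of $T$. It vanishes unless all of $T$ is soft, because $G_V$ depends only on the soft members of $V$. For $i\notin V$ we have
\[
G_{V\cup i}=G_V+\sum_{T\ni i}\varphi_T\,G_{V\setminus T^+},
\]
where $T\subseteq V\cup i$ is connected and $T^+$ is $T$ together with its neighbours. The terms with $|T|>r$ vanish unless $i$ lies in a connected soft set of size $r+1$, an event of probability $O^*(\eps^{r+1})$. By the identity itself their sum is $O^*(1)G_{V^\circ}$, where $V^\circ$ consists of the columns of $V$ at distance more than $r+1$ from $i$. The event is independent of $G_{V^\circ}$. Therefore
\begin{equation}
\fl Z_r(V\cup i)=Z_r(V)+\sum_{T\ni i,\ |T|\le r}\EE[\varphi_T]\,Z_r(V\setminus T^+)+O^*(\eps^{r+1})Z_r(V^\circ). \label{rec}
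\end{equation}
Divide by $Z_r(V)$. Each quotient on the right is a product of $O^*(1)$ reciprocals of ratios $Z_r(V'\cup i')/Z_r(V')$ with $|V'|<|V|$. If these ratios are within $\sqrt\eps$ of one, the quotients are at most $2$, and the new ratio is $1+O^*(\eps)$. By induction this holds for all ratios.

Let $\Xi(V)$ be the sum of $\prod\EE[\varphi_T]$ over all collections of disjoint, mutually non-adjacent, connected sets $T\subseteq V$ of size at most $r$. It satisfies (\ref{rec}) without the last term, so its ratios obey the same estimate. Subtracting the two recursions, the largest difference $x$ between corresponding ratios satisfies $x\le O^*(\eps)x+O^*(\eps^{r+1})$. Hence $\ln Z_r(A)-\ln\Xi=N\,O^*(\eps^{r+1})$.

We now use the following case of the Koteck\'y--Preiss theorem~\cite{kp}. Suppose that the graph has degree at most $d$, the weights have modulus at most $\zeta^{|T|}$, and $\zeta'=\rme^2(d+1)^2\zeta\le1$. Then $\ln\Xi(V)=\sum_{T\subseteq V}\tilde W(T)$, where $\sum_{T\ni i,|T|\ge j}|\tilde W(T)|\le\zeta'^{\,j}$ for every $i$ and $j$. In our case $\zeta'=O^*(\eps)$. Any $r$ columns of a tame matrix are linearly independent, so $\Xi(V)=Z_r(V)=Z(A_V)$ for $|V|\le r$. Thus $\tilde W=W$ on such sets, which proves (\ref{expansion}).

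We first evaluate the expansion on trees. In the infinite regular tree let $\omega_j$ be the sum of $W(T)/j$ over the sets of size $j$ containing a given column. Then
\begin{equation}
\prsb=-\sum_{j\le r}\omega_j+O^*(\eps^{r+1}). \label{tree}
\end{equation}
To see this, let a branch of depth $0$ be a column with $C-1$ rows of its own. A branch of depth $d+1$ has a root column with $C-1$ rows, each also containing the roots of $K-1$ branches of depth $d$. Let $f_d$ be the fraction of $Z$ in which the root is undecided. If the $K-1$ lower roots of a row are all decided, the row acts as one direct observation of the new root. Otherwise it only contributes the factor $1+t$. So $f_d$ follows the iteration (\ref{cavity}), and $f_d-f=O^*(\eps^{d+1})$.

Take $KC(K-1)$ branches of depth $2r+2$. Complete their roots in two ways: with $C(K-1)$ new rows, or with $K$ new columns and their $KC$ rows. By the same rules, $\ln Z$ of the second forest minus that of the first equals $-K$ times (\ref{bethe}), evaluated at $f_{2r+2}$. In either forest a connected set has $|\partial S|\ge(C-2)|S|$. There are $O^*(1)$ columns, so a union bound over unstable sets gives $Z_r-Z=O^*(\eps^{r+1})$. Apply (\ref{expansion}), sharing each $W(T)$ equally among the members of $T$. Each old column receives the same amount in both forests, and each new column receives $\sum_{j\le r}\omega_j$. This proves (\ref{tree}).

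Cycles enter as corrections to the tree, much as in the finite size analysis of~\cite{loops}. A \textit{ring} consists of $g\ge3$ columns of weight $C$ forming a cycle, with no further sharing of rows. A \textit{path} is the corresponding open chain. Put
\[
\Gamma_g=W(\mathrm{ring}_g)-gW(\mathrm{path}_g).
\]
Call a column of weight other than $C$, or a non-zero row of weight other than $K$, a \textit{defect}. For a tame matrix with $N$ columns and $Y$ defects, and for $3\le j\le r$,
\begin{equation}
\sum_{|T|=j}W(T)=N\omega_j+n_j\Gamma_j+O^*(\eps^j)\Big(Y+\sum_{2\le g<j}n_g\Big). \label{count}
\end{equation}
Indeed, each defect or shorter cycle has only $O^*(1)$ columns within distance $j+1$, and these give the error term. Around any other column, project the connected sets of size $j$ down from the universal cover. A set spanning no cycle has one preimage, with the same submatrix. A set spanning a cycle is a ring, since any further sharing would create a shorter cycle. It has $j$ preimages, all paths. This gives (\ref{count}). In the same way, the sum for $j=1,2$ is $N\omega_j+O^*(\eps^j)(Y+n_2)$.

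Now let $C$ be odd, and let us compute $\Gamma_g$. Each column of a ring has $C-2$ private rows. If their majority has margin at least three, every maximizer follows it; these cases have total weight $\alpha=\PP[U_{C-2}\ge3]$. Otherwise the margin is one, the weight is $b=\PP[U_{C-2}=1]$, and we call the column weak. Start from the majority values. Flipping $k$ consecutive weak columns costs $k$ and repairs at most two shared rows. The only improving move is therefore to flip one weak column between two violated rows. So the least cost is the number of violated shared rows minus the largest number of disjoint pairs of this kind.

Scan the ring and form the pairs greedily. Let the state be $1$ when a violated row awaits a partner, and $0$ otherwise. A column followed by a row has the transfer matrix
\[
\left(\begin{array}{cc}\alpha+b&0\\ \alpha&b\end{array}\right)
\left(\begin{array}{cc}1-p&p\\ 2(1-p)&0\end{array}\right).
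\]
Its trace is $1+O^*(\eps)$ and its determinant is $-2p(1-p)b(\alpha+b)$. Its eigenvalues are thus $\Lambda_+=1+O^*(\eps)$ and $\Lambda_-=-(1+o(1))By$, where by Stirling's formula
\[
y=b\sqrt{p(1-p)}=(1+o(1))\frac{\eps}{p\sqrt{8\pi C}} .
\]
A satisfied row or a column that is not weak resets the state. The trace of the $g$th power therefore counts every configuration correctly, except the one with all columns weak and all shared rows violated. Its true weight is $[b(1-p)]^g\lambda^{\lceil g/2\rceil}$, whereas the trace assigns it $2y^g$ for even $g$ and $0$ for odd $g$. Hence
\[
Z(\mathrm{ring}_g)=\Lambda_+^g+\Lambda_-^g+y^g\times\cases{\sqrt\lambda&for odd $g$\\ -1&for even $g$.\\}
\]
On the other hand $\ln Z(\mathrm{ring}_g)=W(\mathrm{ring}_g)+g\sum_{k<g}W(\mathrm{path}_k)$. Subtract $g/(g+1)$ times the same identity for $g+1$, and use $W(\mathrm{ring}_{g+1})=O^*(\eps^{g+1})$. We obtain
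\begin{equation}
\Gamma_g=y^g\times\cases{\sqrt\lambda-B^g+o(1)&for odd $g$\\ B^g-1+o(1)&for even $g$.\\} \label{gamma}
\end{equation}
Even cycles lower $Z$, but odd cycles raise it as soon as $B^g<\sqrt\lambda$.

We also need the effect of large overlaps. Put $a=\tau_{C-1}$, which is of order $\eps/\sqrt C$. Let $Z^{(w)}$ be the value of $Z$ for two columns of weight $C$ and overlap $w$. For $1\le w\le w_0$, remove one common row. Restoring it whole gives $Z^{(w)}$, and restoring it split gives $Z^{(w-1)}$. No term of (\ref{Z}) loses by the split. A term with three maximizers gains at least $(1-p)^2(3+\lambda)-2(1-p)=t(1-p)$ times its weight, and one with four gains $2t(1-p)$ times its weight.

Let $U,U'$ be the sums of signs over the two sets of $C-w$ private rows, and $U''$ the sum over the $w-1$ remaining common rows. The three flips cost $U+U''$, $U'+U''$ and $U+U'$. The total weight of the terms with $k$ maximizers is $1/k$ times the probability that these costs are non-negative and exactly $k-1$ of them vanish. For $k=4$ this means $U=U'=U''=0$. For $k=3$ it means that $(U,U',U'')$ is one of the three equally likely arrangements of $(v,v,-v)$ with $v>0$. For $|v|\le w_0$ of the parity of $U$, Stirling's formula gives $\PP[U=v]\PP[U=-v]=(1+o(1))a^2B^{-2(w-1)}$. Since $\PP[U''>0]+\PP[U''=0]/2\ge1/2$, we find
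\[
Z^{(w-1)}-Z^{(w)}\ge(1+o(1))\frac{t(1-p)}{2}\,a^2B^{-2(w-1)} .
\]
For $w=1$ the columns are independent after the removal, only $k=4$ gains, and the difference is exactly $t(1-p)a^2/2$. The pair weights $W^{(w)}=\ln(Z^{(w)}/Z^{(0)})$ therefore satisfy
\begin{eqnarray}
W^{(1)}=-(1+o(1))t(1-p)a^2/2,\qquad W^{(w_0)}\le-cC^3a^2, \nonumber\\
W^{(w)}\le wW^{(1)}-ca^2{w\choose2}\qquad(1\le w\le w_0). \label{pair}
\end{eqnarray}

We can now prove the converse for odd $C$. Let $A$ be any admissible matrix, and put $X=\sum_i|d_i-C|$. We split rows in three steps. First detach every column of weight other than $C$ from all other columns. Among the rest, choose a maximal family of disjoint pairs with overlap at least $w_0$, say $H$ pairs. Detach each pair and reduce its overlap to $w_0$. Finally, cut each remaining row of weight above $5K$ into pieces of weight between $2K+1$ and $5K$. The columns not detached form a tame matrix $A'$ with $N'\ge N-X-2H$ columns, all of weight $C$. Below, $Y$ and $n_g$ refer to $A'$. Splitting did not decrease $Z$, so (\ref{expansion}) gives
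\begin{equation}
\fl \ln Z(A)\le\sum_{i=1}^N\ln(1-P_{d_i})+HW^{(w_0)}+\sum_{T\subseteq A',\ 2\le|T|\le r}W(T)+N\,O^*(\eps^{r+1}). \label{split}
\end{equation}

By (\ref{single}), $P_d-P_C$ is at least $ta(C-d)/4$ for $d<C$, and at least $-taB^2(d-C)/4$ for $d>C$. Since $t^2=1-B^2$, these combine into
\[
P_d-P_C\ge-\frac{ta(1+B^2)}{8}(d-C)+\frac{t^3a}{8}|d-C| .
\]
We have $\sum_i(d_i-C)\le0$, and the logarithm is concave. So the first sum in (\ref{split}) is at most $N\omega_1-caX$.

The sum $\Pi$ of all overlaps in $A'$ equals the sum of $k(k-1)/2$ over its row weights $k$. An uncut row has $k(k-1)=(2K-1)k-K^2+(k-K)^2$, and there are at most $M$ of these. A piece has $k(k-1)\ge(2K-1)k+1$. Using $K^2M=KCN$ we get
\[
2\Pi\ge C(K-1)N-2KC(N-N')+Y .
\]
Also $\omega_2=C(K-1)W^{(1)}/2$. By (\ref{pair}), the pairs in $A'$ therefore contribute at most
\[
N\omega_2+O(C^2a^2)(X+2H)-ca^2(Y+n_2).
\]
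For larger sets use (\ref{count}), where replacing $N'$ by $N$ costs $O^*(\eps^3)(X+2H)$. All errors proportional to $X$ or $H$ are absorbed by $-caX$ and $HW^{(w_0)}$. With (\ref{tree}), \textit{every admissible matrix satisfies}
\begin{equation}
\fl \ln Z(A)\le-N\prsb-ca^2(Y+n_2)+\sum_{g=3}^rn_g\left[\Gamma_g+O^*(\eps^{g+1})\right]+N\,O^*(\eps^{r+1}). \label{converse}
\end{equation}

Splitting cannot reduce the length of the shortest cycle. So (\ref{converse}) with $r=L$, together with (\ref{jensen}), proves the second part of (I). For (II) take $r=\ell$. Delete from $A'$ all columns that meet a row of weight above $K$ or lie on a cycle shorter than $\ell$. After padding with zeros, what remains is one of the matrices in the definition of $\nu_\ell$. Hence
\[
n_\ell\le N\nu_\ell+O^*(1)\Big(Y+\sum_{2\le g<\ell}n_g\Big).
\]
By (\ref{gamma}), $\Gamma_g\le-cy^g$ for $3\le g<\ell$. The negative terms in (\ref{converse}) thus absorb the excess, and
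\begin{equation}
-N^{-1}\ln Z(A)\ge\prsb-\nu_\ell\Gamma_\ell+O^*(\eps^{\ell+1}).
\end{equation}
By (\ref{jensen}), $\Drsb-\Dopt$ is at most the right side of (\ref{main}).

We turn to the construction. Since (\ref{jensen}) is only an inequality, a larger $Z$ does not by itself give a smaller distortion. We shall show that (\ref{jensen}) becomes nearly exact once a small fraction of the ones is placed at random.

Fix $\gamma\in(0,1/2]$. A \textit{seed} is an $M_0\times N_0$ matrix with $N_0=RM_0$ and $n_2=0$, together with target column weights in $\{C-1,C,C+1\}$ whose mean is $C$. Each row has target $K$. We require every column to fall short of its target by at least $\gamma C$, and every row by at least $\gamma K$. Attach a \textit{socket} for each missing one. Take $n$ copies of the seed, called \textit{blocks}. Match column sockets to row sockets uniformly at random, and add a one modulo $2$ for each matched pair. The resulting matrix $A$ is admissible. Put $\delta=\eps^{\gamma r/3}$, evaluated at $p=D_0$. We claim that \textit{for large $C$ and every seed, with probability tending to one as $n\to\infty$,}
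\begin{equation}
D(A)\le\mathcal{D}[\psi_A]+O(\delta^{1/4}),\qquad \psi_A=-\frac1N\sum_{|T|\le r}W(T). \label{achieve}
\end{equation}
The proof applies the second moment method to stable words. The idea of counting representatives of clusters in this way is familiar from~\cite{dss}.

Choose a constant $\eta\in(0,1)$ with $\eta^{\gamma K/2}\le\delta$, and put $x_0=(\gamma/8)^2$ and $\kappa=\eta x_0/2$. The matched pairs are the edges of a graph on the blocks. Give the blocks the labels $1,\dots,Q$ in rotation, and order the rows first by label and then by position within the block. A block is \textit{clean} if the non-backtracking walks from it of length at most $2r$ end at distinct labels. Call the matching \textit{good} if

\smallskip
(a) $A$ is tame;

(b) $|A\bxi|\ge\gamma C|\bxi|/2$ whenever $|\bxi|\le N\rme^{-\sqrt C}$;

(c) for every set $T$ of at most $x_0N$ columns, at most $\eta^2|T|/4$ rows have half or more of their sockets matched into $T$;

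(d) all but $\delta n$ blocks are clean.
\smallskip

The graph of blocks has degree bounded in $n$, and $k$ prescribed edges occur with probability of order at most $n^{-k}$. So the expected number of its cycles of any fixed length is bounded, and with high probability no two short cycles are close. Then each column has at most one repeated entry and all overlaps are at most two, which gives (a). It also follows that the matching creates only $o(N)$ repeated entries and cycles of length at most $r$.

For (b), let $|\bxi|=xN$, and expose the partners of the $s\ge\gamma CxN$ sockets of its columns one by one. Each lands in a row already met by these columns with conditional probability $O(Cx)$. If at most $s/4$ do so, then at least $s/2$ rows are met exactly once. The failure probability is at most $2^sO(Cx)^{s/4}\le x^{\gamma CxN/8}$, against $(\rme/x)^{xN}$ choices of $\bxi$.

For (c), let $|T|=xN$, so that $T$ owns a fraction at most $2x/\gamma$ of the column sockets. Put $h=\lfloor\eta^2|T|/4\rfloor+1$. Any $h$ given rows all have half their sockets in $T$ with probability at most $(8x/\gamma)^{\gamma Kh/2}\le x^{\gamma Kh/4}$. There are $x^{-O(h)}$ choices of $T$ and the rows. In both (b) and (c), the union bound is at most $\sum_{1\le k\le N/2}(k/N)^k\to0$ for large $C$.

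By Markov's inequality, the limiting probability that (d) fails is at most $1/Q$ times a number independent of $Q$. Since (\ref{achieve}) does not involve $Q$, we may take $Q$ arbitrarily large and consider only good matchings.

We describe neighbourhoods by views. Given two words $\bz,\bz'$, the \textit{view} of depth $-1$ of a block is empty. Its view of depth $0$ consists of its label and the entries of $\bz,\bz'$ on its rows. For $j\ge0$, its view of depth $j+1$ adds to that of depth $j$, for each socket, the position of the partner within its block and the depth $j$ view of that block. The view of depth $2r$ tells whether a block is clean. If so, it determines the connected sets of at most $r$ columns meeting the block, their submatrices, and whether they are unstable for $\bz$ or $\bz'$.

The histogram of depth $2r$ views, with the words omitted, takes polynomially many values in $n$. Fix one that occurs for a good matching, and let $\psi$ be $\psi_A$ for that matching. For any matching with this histogram, the columns of the clean blocks form a tame matrix $A_{\mathrm{cl}}$. By (\ref{expansion}) and (d),
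\begin{equation}
\ln Z_r(A_{\mathrm{cl}})=-N\psi+O(\delta N)\qquad\mbox{on }I. \label{clean}
\end{equation}
If the matching is good, the same holds for $\ln Z_r(A)$, and $\psi_A=\psi+O(\delta)$.

Each $1-Z(A_V)$ entering $\psi$ is the probability, of size $O^*(\eps)$, of an event involving $O(C)$ bits. Hence $\psi$ and its first two derivatives are $O^*(\eps)$. By (\ref{func}), the maximum $D_*=\mathcal{D}[\psi]$ is attained within $O^*(\sqrt\eps)$ of $D_0$, well inside $I$. Put $F(\beta)=-\ln(1-p)-R\psi$. Then $F''=O(1)$, and $F'=-D_*$ at the maximizer. For a good matching
\[
\sum_{\bz\ \mathrm{stable}}\rme^{-\beta|\bz|}=\exp\left(M[F(\beta)+O(\delta)]\right).
\]
From now on fix $p$ at the maximizer. Chernoff's bound, using the values $\beta\pm\sqrt\delta$, shows that for a suitable constant $c_1$ the set
\[
\mathcal{E}=\left\{\bz\mbox{ stable}:\ \big||\bz|-D_*M\big|\le c_1\sqrt\delta M\right\}
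\]
carries at least half the probability of the stable words. Write $\lesssim$ and $\approx$ for relations valid up to factors $\exp O(\sqrt\delta M)$; these absorb polynomials in $n$. Then $\PP[\mathcal{E}]\approx\rme^{-N\psi}$. By (\ref{func}), each word in $\mathcal{E}$ has probability $\approx(1-p)^M\lambda^{D_*M}=2^{N-M}\rme^{-N\psi}$. The number $\mathcal{N}$ of codewords with $\bJ+A\bxi\in\mathcal{E}$ therefore has moments
\[
\fl \EE_{\bJ}\mathcal{N}=2^{N-M}|\mathcal{E}|\approx1,\qquad
\EE_{\bJ}\mathcal{N}^2=\sum_{\bxi}\Phi(\bxi),\quad \Phi(\bxi)=2^{N-M}|\mathcal{E}\cap(\mathcal{E}+A\bxi)| .
\]

We use two bounds on $\Phi$. If $\bz$ and $\bz+A\bxi$ lie in $\mathcal{E}$, the sum of $s_\mu$ over the support of $A\bxi$ is at most $2c_1\sqrt\delta M$. This event is increasing in $\bz$, while stability is decreasing. By Harris's inequality~\cite{harris} they are negatively correlated, and Chernoff's bound gives
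\begin{equation}
\Phi(\bxi)\lesssim B^{|A\bxi|}. \label{near}
\end{equation}
Weighting both words by their probabilities, with $\bz'$ an independent copy of $\bz$, gives instead
\begin{equation}
\Phi(\bxi)\lesssim2^{M-N}\rme^{2N\psi}\,\PP[\bz,\bz'\mbox{ stable},\ \bz+\bz'=A\bxi]. \label{far}
\end{equation}
We show that the expectation of $\sum\Phi(\bxi)$, restricted to good matchings with our histogram, is $\lesssim1$. Put $x=\min(|\bxi|,N-|\bxi|)/N$. There are four ranges.

In the first range $x\le\rme^{-\sqrt C}$. Suppose that $|\bxi|=xN$, and let $S$ be a component of the support of $\bxi$. Then $\Delta_S$ is non-zero by (b), and it has opposite signs at $\bz$ and $\bz+A\bxi$. So $\Phi(\bxi)=0$ unless all components have more than $r$ columns. By (b) and (\ref{near}), these $\bxi$ contribute
\[
\lesssim\prod_{S\ \mathrm{connected},\ |S|>r}\left(1+\eps^{\gamma|S|/2}\right)\le\exp\left[N\,O^*(\eps^{\gamma(r+1)/2})\right]\lesssim1 .
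\]
Their complements contribute the same amount if $K$ is even. If $K$ is odd, the complements have $|A\bxi|\ge M/2$ and are negligible.

For the next two ranges, let $m$ be the mean of $(-1)^{\xi_i}$ over the column sockets, so that $|m|\le1-\gamma x$. The signs received by the row sockets are independent signs of mean $m$, conditioned on their sum. Dropping the condition costs a factor at most $CN+1$. The entries of $A\bxi$ then become independent, each taking either value with probability at most $(1+|m|^{\gamma K})/2$. In particular $\EE B^{|A\bxi|}\lesssim\exp[-cN\min(1,Cx)]$. There are at most $2(\rme/x)^{xN}$ vectors for each $x$. So the second range, $\rme^{-\sqrt C}<x\le x_1$, contributes $\lesssim1$ if the constant $x_1$ is small enough.

To separate the last two ranges, fix $\bz,\bz'$ and colour the columns in stages. Initially all blocks have depth $-1$. At each step we raise the depth of one block by one, going through the blocks in rotation, until all have depth $2r$. The colour of a column consists of its position in its block and the current depth and view of that block. Let $m_i$ be the mean of $(-1)^{\xi_j}$ over the columns $j$ with the colour of $i$, and put $\Theta=\sum_i|m_i|$. A step changes $\Theta$ by at most $2N_0$. The number of colours is bounded in $n$. For a given colouring there are thus polynomially many profiles $(m_i)$, and each is produced by at most
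\begin{equation}
2^N\exp\Big(-\frac12\sum_im_i^2\Big) \label{entropy}
\end{equation}
vectors $\bxi$. Note that $\sum_im_i^2\ge\Theta^2/N$.

In the third range $x>x_1$ and $\Theta>\kappa N$ at the initial stage. There are $\lesssim2^N\rme^{-\kappa^2N/2}$ such vectors. Each satisfies $A\bxi=\bz+\bz'$ with probability $\lesssim2^{-M}[1+(1-\gamma x_1)^{\gamma K}]^M$. Since $\psi=O^*(\eps)$, (\ref{far}) shows that they are negligible.

In the fourth range $\Theta\le\kappa N$ initially. Here we resample the matching while preserving the views, in the manner of~\cite{bc}. At a given stage, say that two column sockets are alike if they occupy the same position on columns of the same colour. Exchanging their partners changes no colour. Indeed, let the current depths be $j$ and $j+1$. The two blocks owning these sockets have equal views of depth $j$. If $j\ge1$, the partners therefore have equal positions and equal views of depth $j-1$. By induction on the depth, all views of depth at most $j$ are unchanged, and so are the views of depth $j+1$ of all other blocks. If the two blocks have depth $j+1$, the partners also agree to depth $j$, and these two views are unchanged as well.

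Permutations of alike sockets thus partition the matchings into classes, on each of which the colouring is constant. Consider a class containing a good matching, and a vector $\bxi$ with $\Theta\le2\kappa N$. The set $T=\{i:|m_i|>\eta\}$ has at most $x_0N$ members. The rows with half or more of their sockets matched into $T$ are the same throughout the class. By (c), their number is at most $\eta^2|T|/4\le\frac14\sum_im_i^2$. Given the class, the signs are uniformly permuted within each set of alike sockets. At polynomial cost we may again treat them as independent, with the corresponding means $m_i$. Each of the other rows then has a prescribed parity with probability at most $(1+\eta^{\gamma K/2})/2\le(1+\delta)/2$. Hence
\[
\PP[A\bxi=\bz+\bz'\mid\mbox{class}]\lesssim2^{-M}\exp\Big(\frac14\sum_im_i^2\Big).
\]
Together with (\ref{entropy}) this gives
\begin{equation}
\sum_{\bxi:\ \Theta\le2\kappa N}\PP[A\bxi=\bz+\bz'\mid\mbox{class}]\lesssim2^{N-M}, \label{resample}
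\end{equation}
with an extra factor $\rme^{-\kappa^2N/4}$ if we also require $\Theta>\kappa N$.

If $\Theta$ ever exceeds $\kappa N$, then at the first such stage it is at most $2\kappa N$. Sum (\ref{resample}) over the $O(n)$ stages and ignore stability in (\ref{far}). The contribution is $\lesssim\exp(2N\psi-\kappa^2N/4)\le1$. Otherwise we use (\ref{resample}) at the final stage. Consider the event that the histogram is the chosen one, and that neither word has an unstable connected set of at most $r$ columns meeting a clean block. For fixed $\bz,\bz'$ it is a union of final classes. It holds whenever the histogram is right and both words are stable, and by (\ref{clean}) its probability is $\lesssim\rme^{-2N\psi}$. This cancels the factor $\rme^{2N\psi}$ in (\ref{far}), so the fourth range also contributes $\lesssim1$.

Apply Markov's inequality and sum over the histograms. Outside an event of vanishing probability, a good matching has $\EE_{\bJ}\mathcal{N}^2\lesssim1$. By the Cauchy--Schwarz inequality, $\min_{\bxi}|\bJ+A\bxi|\le M(D_*+c_1\sqrt\delta)$ then holds with probability at least $\exp[-O(\sqrt\delta M)]$. This minimum changes by at most one when a source bit is flipped. So it falls below its mean by $vM$ with probability at most $\rme^{-2v^2M}$~\cite{mcdiarmid}. Comparing the two estimates proves (\ref{achieve}).

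It remains to choose the seeds. In each case we take $r$ so large that $\delta^{1/4}$ is below the required power of $\eps$. First take the zero seed with all targets $C$. By (\ref{tree}) and (\ref{count}), $\psi_A=\prsb+O^*(\eps^{r+1})$ with high probability. Then (\ref{achieve}) bounds $D(A)$ from above, and (\ref{jensen}) and (\ref{expansion}) bound it from below. The uniform regular ensemble is this model conditioned on having no repeated entry. That event has probability bounded away from zero, by the usual Poisson limit for the configuration model~\cite{jlr}. This completes (I).

For even $C$ the fixed point is $f=0$, so $\prsb=-\ln(1-P_C)$. By (\ref{single}), $P_d\ge P_C-t\tau_C(d-C+1)/4$ for all $d$, with equality at $d=C\pm1$. Hence every admissible matrix has
\[
-N^{-1}\ln Z(A)\ge\frac{P_{C-1}+P_{C+1}}{2}=(1+o(1))\frac{1+B^2}{2}P_C .
\]
The zero seed with half its targets $C-1$ and half $C+1$ has $\psi_A$ equal to this bound up to $O^*(\eps^2)$. Since $\mathcal{D}[0]=D_0$, (\ref{jensen}) and (\ref{achieve}) prove (III).

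For odd $C$, let $g$ be any fixed odd integer with $B^g<\sqrt\lambda$ on the set of rates. Take a matrix with $n_g/N\ge(1-\gamma)\nu_g$ among those defining $\nu_g$. Delete each of its ones independently with probability $2\gamma$. Then erase the ones of every row still heavier than $(1-\gamma)K$ and every column still heavier than $(1-\gamma)C$. A cycle of length $g$ survives with probability at least $(1-2\gamma)^{2g}-\rme^{-cC}$. Some outcome is therefore a seed, with targets $C$, having at least $(1-O(\gamma))\nu_gN_0$ cycles of length $g$ and none shorter. By (\ref{tree}) and (\ref{count}), with high probability
\[
\psi_A\le\prsb-(1-O(\gamma))\nu_g\Gamma_g+O^*(\eps^{g+1}),
\]
where the constant in $O(\gamma)$ depends only on $g$. By (\ref{gamma}) and (\ref{achieve}), $\Dopt<\Drsb$ for large $C$ at every rate. Taking $g=\ell$ and then $\gamma$ arbitrarily small matches the converse and proves (\ref{main}). Each of the $o(N)$ repeated entries can be removed by exchanging partners with a distant pair of sockets. This changes two rows, and hence changes $MD(A)$ by at most two. So the matrices can be made exactly regular.

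Finally we compute $\nu_3$, using the classical transversal design. Let $q=(1-o(1))C$ be the largest prime not exceeding $C$, and put $k=\lceil Rq\rceil\le\min(K,q)$. As columns take the points of $k$ vertical lines in the affine plane over $\mathbb{F}_q$. As rows take the $q^2$ non-vertical lines. Rows have weight $k$, columns have weight $q$, and overlaps are at most one. A direct sum of $K$ copies becomes admissible after adding $Ckq-Kq^2$ zero rows. Any three non-collinear points on different vertical lines form a cycle, so
\[
\nu_3\ge\frac1{kq}{k\choose3}q^2(q-1)=(1-o(1))\frac{K^2C^2}{6}.
\]
This matches (\ref{nu}) and completes (II).

Two conclusions follow. First, at large connectivity the 1RSB scheme gives the distortion of the random regular code to all orders in $\eps$, and for odd $C$ no admissible matrix improves on it at first or second order. Second, it is nevertheless not the limit of sparse linear compression. For odd $C$ the true limit is lower by the amount (\ref{main}), which is small compared with the gap to Shannon's bound and is governed by an extremal problem for cycles. For $\ell\ge5$ we know $\nu_\ell$ only within the polynomial range (\ref{nu}), although this fixes the exponent $\ell$. Our arguments do not cover small connectivities or give the sharp gain at the boundary rates, and they do not supply an efficient encoder.

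\end{document}
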